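\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,slashed,enumitem}
\usepackage[T1]{fontenc}
\usepackage[letterpaper, margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{eg}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\slashed{d}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\la}{\langle}
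\newcommand{\ra}{\rangle}

\title[Courant algebroids from superconformal field theories]{Courant algebroids and Dirac generating operators from degenerating superconformal field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive Courant algebroids from the axioms of unitary $N=(1,1)$ superconformal field theory. We consider a sequence of such theories whose spectral gap tends to zero and whose light states converge, together with their operator products, to functions and sections of vector bundles on a closed manifold $X$. From the light fermions we construct a transitive Courant algebroid on $X$ with a generalized metric. The rescaled Ramond supercharges converge to a Dirac generating operator and its adjoint, and the rescaled Hamiltonian converges to the generalized Hodge Laplacian. The Witten index is eventually a multiple of the Euler characteristic of $X$, and it vanishes unless the Courant algebroid is exact. When the central charge tends to $\frac32\dim X$, the least possible value, the Ramond sector converges to the $H$-twisted de Rham complex with flat unitary coefficients, and the elliptic genus is given by Witten's index formula on $X$. No Lagrangian or path integral is used.
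\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two-dimensional quantum nonlinear sigma models with general curved targets have not been constructed mathematically. Huang proposed to approach them through meromorphic open-string vertex algebras, and realized the Laplacian of a Riemannian manifold as a component of a vertex operator \cite{Huang}. Using the boson-fermion algebras of \cite{FHQ}, Fang and Qi carried this over to the supersymmetric setting \cite{FQ}. Their input is a transitive Courant algebroid with a generalized metric and a spinor bundle. Their output is a canonically twisted module on which components of three vertex operators act as the Dirac generating operator, its adjoint and the generalized Hodge Laplacian. They regard this as part of a supersymmetric sigma model that remains to be built.

Behind this program lies the expectation that a quantum theory with $N=(1,1)$ supersymmetry is really governed by such data. The evidence is of three kinds. Courant brackets appear in the Poisson algebra of classical currents \cite{AS}. They appear in the chiral de Rham complex, which is not unitary \cite{Heluani}. Finally, Witten's semiclassical arguments identify the low-lying Ramond states with differential forms \cite{W82}, the supercharge with a twisted de Rham differential \cite{RohmW}, and the elliptic genus with an index on the target \cite{W88}. In each case, as in \cite{FQ}, the geometry is given in advance.

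Kontsevich and Soibelman suggested a way to study sigma models without constructing them \cite{KS,Soibelman}. One takes a family of unitary conformal field theories whose spectral gap tends to zero. The light scalar fields should become the functions on a target space, and the other states should become sections of bundles over it. Roggenkamp and Wendland gave a definition of such limits and computed examples \cite{RW}. Ooguri and Wang found free noncompact bosons in the limit and bounded their number by the central charge, with an extra factor $\frac23$ in the supersymmetric case \cite{OW}. Earlier, Fr\"ohlich and Gaw\k{e}dzki \cite{FG} and Fr\"ohlich, Grandjean and Recknagel \cite{FGR} proposed to read the Ramond supercharges as Dirac operators in Connes' sense. As far as we know, none of these works derives a Courant algebroid, or identifies the Ramond sector of a general degeneration.

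Here we prove the expectation for degenerations with a smooth limit, which gives a converse to \cite{FQ}. We start from unitary $N=(1,1)$ theories with spectral gap of order $\eps\to0$. We assume that their light states converge to functions and sections of vector bundles on a closed manifold $X$, and that their four-point functions stay bounded (Definition \ref{def-limit}). No anchor, bracket, connection or Clifford relation is assumed. We show that the light fermions determine a transitive Courant algebroid $E$ on $X$ with a generalized metric, that
\[
\dd=\lim\frac{iG_0+\bar G_0}{\sqrt{2\eps}}
\]
is a Dirac generating operator for $E$, and that the rescaled Ramond Hamiltonian tends to the generalized Hodge Laplacian $\dd\dd^*+\dd^*\dd$ (Theorem \ref{thm-main}).

This has topological consequences. The Witten index is a multiple of $\chi(X)$, and it can be nonzero only if $E$ is exact (Theorem \ref{thm-exact}). Suppose that the central charge tends to $\frac32\dim X$, as it should for a sigma model with target $X$. Then $\dd$ is the operator $d-H\wedge$, for a closed three-form $H$, with coefficients in a flat unitary complex of vector bundles (Theorem \ref{thm-maximal}). In this case we also determine all Ramond states that contribute to the elliptic genus, and we obtain Witten's formula for it (Theorem \ref{thm-genus}).

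The main difficulty is one of orders. The Courant bracket is an effect of order $\sqrt\eps$ in the operator product and its Jacobi identity is an effect of order $\eps$, while a light fermion is holomorphic only up to errors of order $\sqrt\eps$. We avoid expanding in $\eps$. The supercharge of the opposite chirality turns a light fermion into a field of weight close to $(\frac12,\frac12)$, whose commutators can be computed at leading order by Stokes' theorem. The exact identity $G_0^2=\bar G_0^2$ on states of spin zero transfers this information to the supercharge of the same chirality. The Courant axioms then follow from $\dd^2=0$ by the derived bracket formalism \cite{AX,Kosmann}.

Our theorems concern families that satisfy Definition \ref{def-limit}. We construct no new theories, we do not prove that a degeneration has a smooth limit, and we do not derive field equations for the generalized metric.

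Section \ref{sec-axioms} contains the axioms and the definition of a smooth limit. Section \ref{sec-construction} computes the limiting commutation relations and constructs $E$. Section \ref{sec-dirac} identifies $\dd$ and computes the indices.

\paragraph{\textbf{Notations and Conventions}} Brackets of operators are supercommutators. Hermitian products are antilinear in the first variable. We write $F^\C$ for the complexification of a real bundle $F$. The central charge is $\cc$, and $c(e)$ denotes Clifford multiplication, with $c(e)^2=h(e,e)$. Our conventions for Courant algebroids are those of \cite{FQ}. The \emph{mirror image} of a statement is obtained by exchanging $t,h,L_m,G_p$ with $\bar t,\bar h,\bar L_m,\bar G_p$.

\section{Superconformal field theories and their smooth limits}\label{sec-axioms}

\subsection{Axiomatic definitions}

We use only the following genus zero part of the usual axioms (cf.\ \cite{HK}). The Ramond sector is a canonically twisted module, and we write its vertex operators on the cylinder as in \cite{Zhu}.

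\begin{definition}\label{def-scft}
A \emph{unitary $N=(1,1)$ superconformal field theory} of central charge $\cc$ consists of two $\Z_2$-graded pre-Hilbert spaces
\[
V=\bigoplus V_{h,\bar h},\qquad W=\bigoplus W_{h,\bar h},
\]
the \emph{Neveu--Schwarz} and \emph{Ramond sectors}. The sums are orthogonal, and they are finite-dimensional when restricted to $h+\bar h\le R$, for any $R$. The following axioms and their mirror images are required.
\begin{enumerate}
\item \emph{Supersymmetry.} Two supercommuting $N=1$ super Virasoro algebras $\{L_m,G_p\}$ and $\{\bar L_m,\bar G_p\}$ act, with $p\in\Z+\frac12$ on $V$ and $p\in\Z$ on $W$. We have $G_p^*=G_{-p}$ and
\[
[G_p,G_q]=2L_{p+q}+\tfrac{\cc}{3}\left(p^2-\tfrac14\right)\delta_{p+q,0}.
\]
The eigenvalues of $L_0,\bar L_0$ are $h,\bar h$. The \emph{spin} $h-\bar h$ lies in $\Z+\frac12$ on the odd part of $V$, and in $\Z$ otherwise.

\item \emph{Operator products.} For homogeneous $A,B\in V$ there is a series of parity $|A|+|B|$,
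\[
Y(A,t)B=\sum_{h,\bar h}t^{\,y}\,\bar t^{\,\bar y}\,(A\cdot B)_{h,\bar h},\qquad y=h-h_A-h_B,\quad \bar y=\bar h-\bar h_A-\bar h_B,
\]
with $(A\cdot B)_{h,\bar h}\in V_{h,\bar h}$ bilinear in $A,B$, and $Y(L_{-1}A,t)=\partial_tY(A,t)$.

\item \emph{Twisted vertex operators.} For $A\in V$ and $t\in\C/2\pi i\Z$ there is a map $A(t)$ from $W$ to its algebraic completion. It is linear in $A$, has the parity of $A$, and satisfies
\[
A(t)=e^{tL_0+\bar t\bar L_0}A(0)e^{-tL_0-\bar t\bar L_0},\qquad (L_{-1}A)(t)=\partial_tA(t),
\]
\begin{equation}\label{eq-ward}
[G_m,A(0)]=\sum_{j\ge0}\frac{m^j}{j!}(G_{j-1/2}A)(0),\qquad
[L_m,A(0)]=\sum_{j\ge0}\frac{m^j}{j!}(L_{j-1}A)(0).
\end{equation}

\item \emph{Locality and associativity.} For homogeneous $A,B\in V$ and $r,r'\in W$ there is a real-analytic function $\CC_{A,B}$ on $(\C/2\pi i\Z)\setminus\{0\}$ such that
\begin{equation}\label{eq-channels}
\CC_{A,B}(t)=
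\begin{cases}
\sum_s\la r',A(t)s\ra\la s,B(0)r\ra,&\re t>0,\\[2pt]
(-1)^{|A||B|}\sum_s\la r',B(0)s\ra\la s,A(t)r\ra,&\re t<0,\\[2pt]
\sum_{h,\bar h}t^{\,y}\bar t^{\,\bar y}\la r',(A\cdot B)_{h,\bar h}(0)r\ra,&0<|t|<1.
\end{cases}
\end{equation}
Here $s$ runs over a homogeneous orthonormal basis of $W$. The series converge absolutely and locally uniformly.

\item \emph{Reality.} Each $V_{h,\bar h}$ with $h+\bar h<1$ has an orthonormal basis of \emph{real} states, that is, states $A$ for which $A(0)$ is symmetric.
\end{enumerate}
\end{definition}

Unitarity gives $h,\bar h\ge0$ on $V$. On $W$ we have $G_0^2=L_0-\cc/24$, so $h,\bar h\ge\cc/24$.

\begin{definition}
A state is \emph{light} of \emph{excess} $x$ if $0\le x<\frac14$ and it is of one of the following types:
\begin{itemize}
\item a \emph{scalar}, in $V_{x,x}$;
\item a \emph{left fermion}, in $V_{1/2+x,\,x}$, or a \emph{right fermion}, in $V_{x,\,1/2+x}$;
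\item a \emph{left Ramond state of level} $k\in\Z_{\ge0}$, in $W_{\cc/24+k+x,\ \cc/24+x}$, or its mirror image, a \emph{right Ramond state of level} $k$.
\end{itemize}
The two kinds of Ramond states coincide at level $0$.
\end{definition}

\subsection{Smooth limits}

Consider a sequence of theories indexed by $\nu$, with central charges $\cc_\nu\to\cc$, and a sequence of positive numbers $\eps=\eps_\nu\to0$. We usually suppress $\nu$. Limits and bounds refer to $\nu\to\infty$.

Let $X$ be a closed connected manifold of dimension $n\ge1$ with a smooth positive density $\mu$. To the types of light states we attach nonzero vector bundles on $X$: the trivial line bundle to the scalars, real Euclidean bundles $F_+$ and $F_-$ to the left and right fermions, and $\Z_2$-graded Hermitian bundles $S_k$ and $\bar S_k$ to the Ramond states, with $\bar S_0=S_0$. On each bundle let $\Lambda$ be a nonnegative self-adjoint elliptic operator of order two. Fix an orthonormal basis of eigensections with eigenvalues $\lambda_0\le\lambda_1\le\cdots$, real in the Neveu--Schwarz cases and homogeneous in the Ramond cases. A section is \emph{finite} if it is a finite combination of these. Finite sections are dense among smooth sections, and so they span every fiber.

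\begin{definition}\label{def-limit}
These data are a \emph{smooth limit} of the sequence if the following conditions and their mirror images hold.
\begin{enumerate}[label=(L\arabic*)]
\item \emph{Spectrum.} The light states of each type have an orthonormal basis ordered by increasing excess, real in the Neveu--Schwarz cases. For each $j$ and large $\nu$, the $j$-th basis state exists, and its excess satisfies $2x/\eps\to\lambda_j$. In the Ramond cases it has the parity of the $j$-th eigensection.
\end{enumerate}
We identify the $j$-th basis state with the $j$-th eigensection. Thus the light states of each type span a subspace of the corresponding complex $L^2$-space, and a finite section defines a state for all large $\nu$.
\begin{enumerate}[label=(L\arabic*),resume]
\item \emph{Operator products.} Let $f$ be a finite function, $a,b$ finite sections both of $F_+$ or both of $F_-$, and $r,r'$ finite sections of $S_k,S_{k'}$. The following hold in $L^2$-norm.
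\begin{enumerate}[label=(\alph*)]
\item The light scalar component of $a\cdot b$ tends to the function $\la a,b\ra$. The light component of $f\cdot a$ of the type of $a$ tends to $fa$.
\item The light component of $f(0)r$ of level $k$ tends to $fr$. The light component of $a(0)r$ of level $k'$ tends to a smooth section.
\item The functional $\ell(C)=\la r',C(0)r\ra$ converges on each of the three types of light Neveu--Schwarz states.
\end{enumerate}

\item \emph{Bounded four-point functions.} Let $\A$ consist of the basis scalars $f$, left fermions $a$ and right fermions $a'$, together with the states
\[
L_{-1}f,\quad\bar L_{-1}f,\quad \bar L_{-1}a,\quad \bar G_{-1/2}a,\quad L_{-1}a',\quad G_{-1/2}a'
\]
divided by $\sqrt\eps$. Let $A,B\in\A$, and let $r,r'$ be as in (L2). Then $\|A(t)r\|$ is bounded for each $t$ with $\re t<0$, and $\CC_{A,B}$ is bounded on each compact set. Moreover, for some fixed $\delta\in(0,1)$, the sums
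\[
\sum\delta^{h+\bar h}\|(A\cdot B)_{h,\bar h}\|^2,\qquad\sum\delta^{h+\bar h}\big\|\ell|_{V_{h,\bar h}}\big\|^2
\]
are bounded.
\end{enumerate}
\end{definition}

\begin{remark}
Each descendant in (L3) has squared norm $2x$ before rescaling, so the members of $\A$ have bounded norm. Conditions (L1) and (L2) make precise, for the light states, the picture of \cite{KS} in which the state space becomes a space of sections. Condition (L3) is of the kind assumed in \cite{RW,OW}.
\end{remark}

\begin{eg}
The free theory of a flat $n$-torus of growing size has a smooth limit, as one reads off from the free field formulas. The light scalars are the exponentials of momenta, $F_\pm$ are copies of the tangent bundle, and $S_0$ is the bundle of forms. The supersymmetric $SU(2)$ Wess--Zumino--Witten models of large level are the model for $X=S^3$ with $H\ne0$. Their sectors invariant under a left-moving circle are the model for a non-exact Courant algebroid of rank $6$ on $S^2$. We do not verify the hypotheses for these last two families, and we do not use them.
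\end{eg}

From now on we fix a sequence with a smooth limit.

\subsection{Limits of the superconformal generators}

The operators $L_m,G_m,\bar G_0$ preserve the excess of a left Ramond state. The operators $G_{-1/2},\bar G_{-1/2}$ take a scalar to a fermion of the same excess. By (L1), for large $\nu$ each of these operators takes a given basis state into the finite-dimensional span of the basis states with the same limiting eigenvalue. The relations in Definition \ref{def-scft}(1) bound the resulting matrices. After passing to a subsequence, we therefore have limits
\begin{gather*}
L_m,\,G_m:\Gamma(S_k)\to\Gamma(S_{k-m}),\qquad \bar D=\lim\eps^{-1/2}\bar G_0:\Gamma(S_k)\to\Gamma(S_k),\\
D_+=\lim\eps^{-1/2}G_0\ \text{ on }\Gamma(S_0),\qquad D_-=\bar D\ \text{ on }\Gamma(S_0),\\
u_+=\lim i\eps^{-1/2}G_{-1/2},\quad u_-=\lim i\eps^{-1/2}\bar G_{-1/2},\qquad u_\pm:C^\infty(X)\to\Gamma(F_\pm^\C),
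\end{gather*}
and their mirror images. Here $S_k=0$ for $k<0$. These operators intertwine $\Lambda$ and have norm $O(1+\sqrt\lambda)$ on the eigenspace of $\lambda$. By elliptic regularity they extend continuously from finite to smooth sections.

The algebraic relations pass to the limit. Thus $L_m,G_m$ form a unitary super Virasoro algebra of central charge $\cc$, with $L_0=k+\cc/24$ on $S_k$, and they supercommute with $\bar D$. The operators $D_\pm$ and $\bar D$ are odd and symmetric, $\bar D^2=\frac12\Lambda$, and
\begin{equation}\label{eq-susy}
D_+^2=D_-^2=\tfrac12\Lambda,\qquad[D_+,D_-]=0,\qquad u_+^*u_+=u_-^*u_-=\Lambda .
\end{equation}
The equality $D_+^2=D_-^2$ expresses that states of level $0$ have spin zero.

\section{A geometric construction from the light states}\label{sec-construction}

\subsection{Vertex operators as bundle maps}

We will compare the three expansions \eqref{eq-channels} on the circles $\re t=1$, $\re t=-1$ and $|t|=\delta$. We first discard most of their terms.

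\begin{lem}\label{lem-heavy}
Let $A$ be a basis scalar or a basis left fermion, let $B\in\A$, and let $r,r'$ be basis left Ramond states.
\begin{enumerate}
\item We have $\partial_{\bar t}\CC_{A,B}=O(\sqrt\eps)$ on compact sets. If $A$ is a scalar, then also $\partial_t\CC_{A,B}=O(\sqrt\eps)$.
\item The following terms of \eqref{eq-channels} have absolute values summing to $O(\sqrt\eps)$: on $\re t=1$, those with $|\bar h_s-\bar h_{r'}|\ge\frac18$; on $\re t=-1$, those with $|\bar h_s-\bar h_r|\ge\frac18$; on $|t|=\delta$, those with $|\bar y|\ge\frac18$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $A'=\bar L_{-1}A$, so that $\eps^{-1/2}A'\in\A$. Then $\partial_{\bar t}\CC_{A,B}=\CC_{A',B}$, and likewise for $\partial_t$. This gives (1).

For (2), note that $\la r',A'(t)s\ra=(\bar h_{r'}-\bar h_s)\la r',A(t)s\ra$. For $C\in\A$ the operator $C(0)$ is symmetric or antisymmetric, by \eqref{eq-ward} with $m=0$. By the Cauchy--Schwarz inequality, the first sum is therefore at most a bounded multiple of
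\[
\|A'(-\tfrac12)r'\|\,\|B(-\tfrac12)r\|=O(\sqrt\eps).
\]
The second sum is treated in the same way. For the third, use $(A'\cdot B)_{h,\bar h}=\bar y\,(A\cdot B)_{h,\bar h}$ and apply the Cauchy--Schwarz inequality to the two sums in (L3).
\end{proof}

After integration over a circle, the remaining terms will always form an inner product $\la v_\nu,T_\nu w_\nu\ra$ in one of the light spaces. Here $v_\nu$ converges in norm by (L2), and $w_\nu$ is bounded by (L3). The operator $T_\nu$ is diagonal, with entries of the form $e^{\kappa x+o(1)}$ for a constant $\kappa$, so it is bounded and tends strongly to the identity. Hence
\begin{equation}\label{eq-weak}
\la v_\nu,T_\nu w_\nu\ra\to\la v,w\ra\qquad\text{if $v_\nu\to v$ in norm and $w_\nu\to w$ weakly.}
\end{equation}

\begin{prop}\label{prop-bundle}
The limits of the operators $a(0)$ between left Ramond states are smooth bundle maps, and they depend pointwise on $a$. We write them as
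\[
\psi_m(a):S_k\to S_{k-m}\quad(a\in F_+),\qquad\bar\psi(a):S_k\to S_k\quad(a\in F_-).
\]
They satisfy $\psi_m(a)^*=\psi_{-m}(a)$ and $\bar\psi(a)^*=\bar\psi(a)$. The matrix elements of a scalar or a right fermion between different levels tend to zero.
\end{prop}

\begin{proof}
Let $f,a,r,r'$ be basis states, with $a$ a fermion of either type. Let $P(a,r)$ be the limit of the component of $a(0)r$ of the level of $r'$, and define $P(a,r')$ symmetrically. By Lemma \ref{lem-heavy}(1), the averages of $\CC_{f,a}$ over the three circles differ by $O(\sqrt\eps)$.

Averaging over $\re t=1$ retains the states $s$ with the spin of $r'$. Those that are not light are covered by Lemma \ref{lem-heavy}(2). By \eqref{eq-weak}, the average tends to $\int f\la r',P(a,r)\ra\mu$. Likewise the average over $\re t=-1$ tends to $\int f\la P(a,r'),r\ra\mu$.

Averaging over $|t|=\delta$ retains the states with the spin of $a$. Those that are not light have $\bar y\ge\frac18$ for large $\nu$. By (L2)(c), the limit of $\ell$ is integration against a square-integrable section $Q$ of the dual bundle. So the third average tends to $\int fQ(a)\mu$. Since $f$ is arbitrary,
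\[
\la r',P(a,r)\ra=\la P(a,r'),r\ra=Q(a)\qquad\text{almost everywhere.}
\]
Thus, almost everywhere, $P(a,r)$ depends only on the values of $r$ and $a$ at the point. Choose local frames of finite sections and define a bundle map by the values of $P$ on them. It is smooth by (L2)(b). It agrees with $P$ almost everywhere, hence everywhere. The first equality gives the adjoints.

If $C$ is a basis scalar or right fermion, then
\[
(h_{r'}-h_r)\la r',C(0)r\ra=\la r',(L_{-1}C)(0)r\ra=O(\sqrt\eps).
\]
This proves the last assertion.
\end{proof}

Put $F=F_+\oplus F_-$. Define $\gamma:F^\C\to\End S_0$ to be $\psi_0$ on $F_+$ and $\bar\psi$ on $F_-$. By continuity, the limit of $\ell$ on any square-integrable scalar or fermion is the matrix element of the corresponding pointwise operator.

\begin{lem}\label{lem-ward}
For smooth functions $f$ and sections $a$ of $F_+$ we have
\begin{gather}
[G_m,f]=[L_m,f]=0,\qquad i[D_\pm,f]=\gamma(u_\pm f),\qquad i[\bar D,f]=\bar\psi(u_-f),\label{eq-f}\\
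[L_m,\psi_l(a)]=-\left(\tfrac m2+l\right)\psi_{m+l}(a).\label{eq-L}
\end{gather}
The bundle map $J_{m+l}(a):=[G_m,\psi_l(a)]$ depends only on $m+l$, and $J_0(u_+f)=0$.
\end{lem}

\begin{proof}
By continuity it suffices to treat basis states. A matrix element of \eqref{eq-ward} then involves only finitely many basis states, so we may pass to the limit.

For a scalar $f$ we have $G_pf=0$ for $p>0$, and so $[G_m,f(0)]=(G_{-1/2}f)(0)$. The right side is $\sqrt\eps$ times a convergent finite combination of fermions. Together with the mirror identity, this gives \eqref{eq-f}.

For a left fermion $a$ we have $L_ja=0$ for $j>0$ and $G_pa=0$ for $p>\frac12$. Hence
\[
[L_m,a(0)]=[L_0,a(0)]+mh_a\,a(0),\qquad[G_m,a(0)]=(G_{-1/2}a)(0)+m(G_{1/2}a)(0).
\]
The first identity gives \eqref{eq-L}. The scalar $G_{1/2}a$ has the excess of $a$ and norm $O(\sqrt\eps)$, so the second gives the assertion on $J_{m+l}$. Finally, $J_0(u_+f)$ is the limit of
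\[
i\eps^{-1/2}[G_0,[G_0,f(0)]]=i\eps^{-1/2}[L_0,f(0)]
\]
between states of equal level. Its matrix elements are $O(\sqrt\eps)$.
\end{proof}

In particular $L_m,G_m$ are bundle maps, and $D_\pm,\bar D$ are differential operators of order at most one.

\subsection{Commutation relations}

We let each supercharge act on the fermions of the opposite chirality:
\[
\Phi(b)=[D_\mp,\gamma(b)]\quad(b\in\Gamma(F_\pm)),\qquad\Phi_l(b)=[\bar D,\psi_l(b)]\quad(b\in\Gamma(F_+)).
\]
For a basis fermion $b$, these are limits of the field $\eps^{-1/2}\bar G_{-1/2}b$ or $\eps^{-1/2}G_{-1/2}b$, whose weight tends to $(\frac12,\frac12)$.

\begin{prop}\label{prop-comm}\hfill
\begin{enumerate}
\item For $a,b\in F_+$ and $b'\in F_-$ in the same fiber,
\[
[\psi_m(a),\psi_l(b)]=\delta_{m+l,0}\la a,b\ra,\qquad[\psi_m(a),\bar\psi(b')]=0 .
\]
On $S_0$ we have $[\gamma(e),\gamma(e')]=\la e,e'\ra$ for all $e,e'\in F$.
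\item For every section $b$ of $F_+$ or of $F_-$, the operator $\Phi(b)$ is a bundle map, and
\[
[\Phi(b),\gamma(F_+^\C)]\subset\gamma(F_-^\C),\qquad[\Phi(b),\gamma(F_-^\C)]\subset\gamma(F_+^\C).
\]
\item For $a,b\in\Gamma(F_+)$, the restriction of $\psi_1(a)\Phi_{-1}(b)$ to $S_0$ is a section of $\gamma(F_-^\C)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $a$ be a basis left fermion. Let $B\in\A$ be a basis fermion or one of the fields of weight tending to $(\frac12,\frac12)$. Let $r,r'$ be basis left Ramond states of levels $k,k'$. By Stokes' theorem and Lemma \ref{lem-heavy}(1),
\begin{equation}\label{eq-stokes}
\frac1{2\pi i}\left(\int_{\re t=1}-\int_{\re t=-1}-\oint_{|t|=\delta}\right)e^{mt}\,\CC_{a,B}(t)\,dt=O(\sqrt\eps).
\end{equation}

The first integral retains the states $s$ of spin $k'+m$, with the factor $e^{2(\bar h_{r'}-\bar h_s)}$. By Lemma \ref{lem-heavy}(2), we may keep only the light left Ramond states of level $k'+m$. Similarly, the second integral reduces to those of level $k-m$. In each application below, the matrix elements of $B(0)$ between the levels concerned converge to those of an operator $B_\infty$. By \eqref{eq-weak}, the first two terms of \eqref{eq-stokes} then tend to $\la r',[\psi_m(a),B_\infty]r\ra$.

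The third integral retains the terms with $y-\bar y=-1-j$ for an integer $j\ge0$, with the factor $\delta^{2\bar y}m^j/j!$. For such a term,
\[
\bar y=h+1+j-h_a-h_B,\qquad h\ge0 .
\]
If $B$ is a right fermion, then $h_a+h_B\to\frac12$, so all these terms are negligible by Lemma \ref{lem-heavy}(2). In the other cases $h_a+h_B\to1$, and only the terms with $j=0$ and $h<\frac14$ survive. These states are light scalars if $B$ is a left fermion, and light right fermions if $B$ has spin zero. Let $w_\nu$ be this light component of $a\cdot B$. It is bounded, so along a subsequence it has a weak limit $w$, independent of $r$ and $r'$. Using \eqref{eq-weak} and (L2)(c), we obtain
\begin{equation}\label{eq-comm}
\la r',[\psi_m(a),B_\infty]r\ra=\lim\ell(w).
\end{equation}

Take $B=b$, a left fermion. Then $w=\la a,b\ra$ by (L2)(a), and it acts by multiplication if $k=k'$ and by zero otherwise. For a right fermion $B$ we have $w=0$. This proves the displayed relations in (1). Their mirror images give the relation on $F_-$.

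By (1) and \eqref{eq-f}, the operators $\Phi(b)$ and $\Phi_l(b)$ commute with functions, so they are bundle maps. Now take $B$ of spin zero, and $k=k'=m=0$. Then \eqref{eq-comm} says that the smooth endomorphism $[\gamma(a),\Phi(b)]$ equals $\gamma(w)$ almost everywhere, with $w\in L^2(F_-^\C)$. Hence it is a section of $\gamma(F_-^\C)$. This and its mirror image prove (2) for finite $b$. Taking instead $B=\eps^{-1/2}\bar G_{-1/2}b$, $k=k'=0$ and $m=1$ proves (3) for finite $b$, because $\psi_1(a)$ vanishes on $S_0$.

Every smooth section is a finite sum of sections $fb$ with $f$ smooth and $b$ finite. We have
\[
\Phi(fb)=f\Phi(b)-i\gamma(u_\mp f)\gamma(b),\qquad \Phi_{-1}(fb)=f\Phi_{-1}(b)-i\bar\psi(u_-f)\psi_{-1}(b).
\]
By (1), the last terms also have the properties stated in (2) and (3).
\end{proof}

\begin{lem}\label{lem-anchor}
There are injective real bundle maps $\alpha_\pm:T^*X\to F_\pm$ with $u_\pm f=\alpha_\pm(df)$. Both pull back the metric of $F_\pm$ to the inverse of the same Riemannian metric $g$. On functions, $\Lambda$ is the Laplacian of $g$ with respect to the density $\mu$.
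\end{lem}

\begin{proof}
By Proposition \ref{prop-comm}(1), $\gamma$ is injective, and $\gamma(e)$ is Hermitian exactly when $e$ is real. So \eqref{eq-f} shows that $u_\pm$ is a derivation that takes real functions to real sections. This defines $\alpha_\pm$. By \eqref{eq-susy}, the principal symbol of $\Lambda$ is $|\alpha_+\xi|^2=|\alpha_-\xi|^2$. It is positive for $\xi\ne0$ because $\Lambda$ is elliptic.
\end{proof}

\subsection{A transitive Courant algebroid}

\begin{definition}[cf.\ \cite{FQ}]
A \emph{Courant algebroid} is a vector bundle $E$ with a nondegenerate symmetric form $h$, an anchor $\rho:E\to TX$ and a bilinear bracket $\circ$ on sections, such that
\begin{enumerate}[label=(C\arabic*)]
\item $a\circ(b\circ e)=(a\circ b)\circ e+b\circ(a\circ e)$;
\item $\rho(a\circ b)=[\rho(a),\rho(b)]$;
\item $a\circ(fb)=(\rho(a)f)b+f\,a\circ b$;
\item $\rho(a)h(b,e)=h(a\circ b,e)+h(b,a\circ e)$;
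\item $a\circ b+b\circ a=Dh(a,b)$, where $h(Df,e)=\rho(e)f$.
\end{enumerate}
It is \emph{transitive} if $\rho$ is onto, and \emph{exact} if in addition $\rk E=2\dim X$. A \emph{generalized metric} is an $h$-symmetric involution $\G$ with $h(\G\cdot,\cdot)$ positive definite. A \emph{Dirac generating operator} is an odd first order operator $\dd$ on a graded Clifford module, whose square is a function, and which satisfies
\[
[[\dd,f],c(e)]=\rho(e)f,\qquad[[\dd,c(a)],c(b)]=c(a\circ b).
\]
\end{definition}

Let $\G$ be $\pm1$ on $F_\pm$, and put $h=\la\G\cdot,\cdot\ra$. Define
\[
c=\sqrt2\,\gamma\ \text{ on }F_+,\qquad c=-i\sqrt2\,\gamma\ \text{ on }F_-,\qquad Df=u_+f+u_-f,
\]
\begin{equation}\label{eq-d}
\dd=\frac{iD_++D_-}{\sqrt2}=\lim\frac{iG_0+\bar G_0}{\sqrt{2\eps}},\qquad\LL_e=[\dd,c(e)].
\end{equation}
By Proposition \ref{prop-comm}(1), $S_0$ is a graded Clifford module for $(F,h)$, and $c(e)^*=c(\G e)$ for real $e$. So its Hermitian metric is $\G$-admissible in the sense of \cite{FQ}.

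\begin{thm}\label{thm-main}
Suppose that a sequence of unitary $N=(1,1)$ superconformal field theories has a smooth limit, and pass to a subsequence as in Section \ref{sec-axioms}.
\begin{enumerate}
\item The condition $[\LL_e,c(F)]\subset c(F)$ is a pointwise condition on $e$. It defines a smooth $\G$-invariant subbundle $E\subset F$ that contains $\alpha_\pm(T^*X)$. If $\rk F_+$ and $\rk F_-$ are at most $n+1$, then $E=F$.
\item With the pairing $h$ and the operations
\[
\rho(e)f=h(Df,e),\qquad c(a\circ b)=[\LL_a,c(b)],
\]
the bundle $E$ is a transitive Courant algebroid, and $\G$ is a generalized metric on it.
\item The operator $\dd$ is a Dirac generating operator for $E$ on $S_0$, with $\dd^2=0$. Its generalized Hodge Laplacian is the limit of the Ramond Hamiltonian:
\[
\dd\dd^*+\dd^*\dd=\Lambda=\lim\eps^{-1}\left(L_0+\bar L_0-\cc_\nu/12\right)\quad\text{on }\Gamma(S_0).
\]
\item The Riemannian metric induced by $\G$ is the metric $g$ of the light scalars:
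\[
\tfrac12h(Df,\G Df)=g^{-1}(df,df).
\]
\end{enumerate}
\end{thm}

\begin{proof}
The identities in (3) follow from \eqref{eq-susy}, and (4) follows from Lemma \ref{lem-anchor}. By \eqref{eq-f} and $\dd^2=0$, for all sections $e,a,b$ of $F$,
\begin{gather}
[\dd,f]=\tfrac12c(Df),\qquad[\LL_e,f]=h(Df,e),\qquad[\dd,\LL_e]=0,\label{eq-basic}\\
[\LL_a,c(b)]+[\LL_b,c(a)]=[\dd,2h(a,b)]=c(Dh(a,b)).\label{eq-sym}
\end{gather}
Since $\LL_a$ has scalar symbol, $[\LL_a,c(b)]$ is a bundle map. Let $o(a,b)$ be its class in the real quotient bundle $\End S_0/c(F)$. By \eqref{eq-basic}, $o$ is linear over functions in $b$, and by \eqref{eq-sym} it is skew. So $o$ is a tensor, and $E$ is its kernel.

\emph{Step 1: $o(F_+,F_-)=0$.} For $a\in\Gamma(F_\pm)$ put $N(a)=[D_\pm,\gamma(a)]$. Then
\[
\LL_a=\Phi(a)\pm iN(a),
\]
with $\Phi(a)$ and $N(a)$ symmetric. Let $b\in\Gamma(F_\mp)$. Applying $D_\pm$ to $[\gamma(a),\gamma(b)]=0$ and using Proposition \ref{prop-comm}(2) gives
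\begin{equation}\label{eq-N}
[N(a),\gamma(b)]=-[\Phi(b),\gamma(a)]\in\gamma(F_\mp^\C).
\end{equation}
Also $[\Phi(a),\gamma(b)]\in\gamma(F_\pm^\C)$. Hence $[\LL_a,c(b)]\in c(F^\C)$.

To see that it is real, note that $c(F_+)$ is the Hermitian part of $c(F_+^\C)$, and $c(F_-)$ is the anti-Hermitian part of $c(F_-^\C)$. Commutation with $\Phi(a)$ exchanges Hermitian and anti-Hermitian operators, and it exchanges the two chiralities. Commutation with $iN(a)$ preserves the Hermitian type, and by \eqref{eq-N} it preserves the chirality of $b$. So both terms lie in $c(F)$.

\emph{Step 2: $o(u_\pm f,\cdot)=0$.} By \eqref{eq-f} and \eqref{eq-susy},
\[
N(u_+f)=i[D_+^2,f]=i[D_-^2,f]=N(u_-f).
\]
Apply \eqref{eq-N} to both descriptions of this operator. It follows that commutation with it preserves both $\gamma(F_+^\C)$ and $\gamma(F_-^\C)$. The argument of Step 1 now applies to $a=u_\pm f$ and every $b$.

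By Steps 1 and 2, $o$ is the sum of a two-form on $F_+/\alpha_+(T^*X)$ and a two-form on $F_-/\alpha_-(T^*X)$. So its kernel is $\G$-invariant and contains $\alpha_\pm(T^*X)$. It is all of $F$ if these quotients have rank at most one.

\emph{Step 3: $E$ has constant rank.} Let $e=u_+f$ with $f$ real. By \eqref{eq-basic}, $\LL_e$ generates a one-parameter group of automorphisms of $S_0$ that covers the gradient flow of $f$ and commutes with $\dd$. By Step 2, conjugation by this group preserves the subbundle $c(F)$. It therefore preserves $o$. Gradient flows act transitively on the connected manifold $X$, so $o$ has constant rank. This completes the proof of (1).

\emph{Step 4: the axioms.} Since $E$ is $\G$-invariant, $h$ is nondegenerate on $E$, and $\G$ is a generalized metric. For $a,b\in\Gamma(E)$, the section $a\circ b$ of $F$ is defined, and \eqref{eq-basic} gives
\begin{equation}\label{eq-derived}
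\LL_{a\circ b}=[\dd,[\LL_a,c(b)]]=[\LL_a,\LL_b].
\end{equation}
Commutation with the right side preserves $c(F)$, so $a\circ b\in\Gamma(E)$. Taking the commutator of \eqref{eq-derived} with $c(e)$ gives (C1), and with a function gives (C2). Applying $\LL_a$ to $fc(b)$ gives (C3), and applying it to $[c(b),c(e)]=2h(b,e)$ gives (C4). Axiom (C5) is \eqref{eq-sym}. Finally, $\rho(u_+f)$ is the gradient of $f$, so $E$ is transitive. By construction $\dd$ generates these operations.
\end{proof}

\begin{remark}
By the structure theory of transitive Courant algebroids \cite{CSX}, the sequence of theories determines a bundle of quadratic Lie algebras on $X$, a connection on it, a curvature two-form and a three-form $H$. These satisfy the Bianchi identities recalled in \cite[Section 4.1]{FQ}. We do not know whether $E=F$ always holds.
\end{remark}

\section{Dirac generating operators, the central charge and the elliptic genus}\label{sec-dirac}

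\subsection{The exact case and the Witten index}

The \emph{Witten index} of a theory is the superdimension of $W_{\cc/24,\cc/24}$. By Lemma \ref{lem-anchor}, $\rk F\ge2n$.

\begin{thm}\label{thm-exact}
In the situation of Theorem \ref{thm-main}, the following hold for large $\nu$.
\begin{enumerate}
\item Let $\lambda_*$ be the least positive eigenvalue of $\Lambda$ on $S_0$. The space of Ramond states of level $0$ with $2x<\frac12\lambda_*\eps$ has the dimension of $\ker\dd/\operatorname{im}\dd$.
\item If $\rk F>2n$, the Witten index is zero.
\item If $\rk F=2n$, then $E=F$ is exact. There are a closed three-form $H$ and a graded Hermitian bundle $\W=\W^0\oplus\W^1$ such that
\begin{equation}\label{eq-derham}
S_0\cong\textstyle\bigwedge^\bullet T^*X\,\widehat\otimes\,\W,\qquad\dd=d^\nabla-H\wedge{}+B .
\end{equation}
The isomorphism is unitary for the $L^2$-product given by $g$ and its volume density on the right. The connection $\nabla$ on $\W$ is even and flat, and $B$ is an odd parallel endomorphism of $\W$ with $B^2=0$. The Witten index equals $\chi(X)(\rk\W^0-\rk\W^1)$.
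\end{enumerate}
\end{thm}

\begin{proof}
By (L1), the space in (1) has the graded dimension of $\ker\Lambda$. Hodge theory for $\Lambda=\dd\dd^*+\dd^*\dd$ gives (1). The operator $G_0$ pairs off the states of positive excess in this space. So the Witten index is the superdimension of $\ker\Lambda$, which is the index of either of $D_\pm$.

(2) The orthogonal complement of $\alpha_+(T^*X)$ in $F$ has rank greater than $n$, so it has a unit section $e$. The invertible odd Hermitian endomorphism $\gamma(e)$ anticommutes with the symbol $\gamma(\alpha_+\xi)$ of $D_+$. Rotating one into the other deforms the symbol, through elliptic symbols, to one that does not depend on $\xi$. So the index is zero.

(3) Here $F_\pm=\alpha_\pm(T^*X)$, so $E=F$ is exact. The generalized metric identifies $E$ with $TX\oplus T^*X$, with the bracket twisted by a closed three-form $H$, in such a way that $F_\pm=\{v\pm gv\}$ \cite{Gualtieri}. The Clifford action $c(v+\xi)=\iota_v+\xi\wedge$ identifies the Clifford algebra with $\End\bigwedge^\bullet T^*X$. Hence $S_0\cong\bigwedge^\bullet T^*X\,\widehat\otimes\,\W$ for a graded bundle $\W$. The metrics on $S_0$ and on forms both satisfy $c(e)^*=c(\G e)$, so the isomorphism is unitary for a suitable metric on $\W$.

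Choose an even connection on $\W$, and let $d_0$ be the corresponding covariant exterior derivative minus $H\wedge$. It generates the same anchor and bracket as $\dd$. So $\dd-d_0$ is an odd bundle map whose double commutators with $c(E)$ vanish. Such a map has Clifford degree at most one:
\[
\dd-d_0=B+A,\qquad B\in\Gamma(\End^{\mathrm{odd}}\W),\quad A\in\Gamma\big(c(E)\otimes\End^{\mathrm{even}}\W\big).
\]
Both $\dd$ and $d_0$ anticommute with $df\wedge=[\dd,f]$. Hence $A$ does too, which means that $A$ is a one-form with values in $\End\W$. Absorbing it in the connection gives \eqref{eq-derham}. The components of $\dd^2=0$ of form degree $0$, $1$ and $2$ say that $B^2=0$, $\nabla B=0$ and $\nabla$ is flat. Finally, $\sqrt2D_-=\dd+\dd^*$ has the symbol of $d+d^*$ with coefficients in $\W$, so its index is as stated.
\end{proof}

\subsection{Limits of maximal dimension}

The inequality in the next theorem is in line with \cite{OW}. What we need is the case of equality.

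\begin{thm}\label{thm-maximal}
In the situation of Theorem \ref{thm-main}, $n\le\rk F_\pm\le\frac23\cc$. If $n=\frac23\cc$, then $E=F$ is exact and the flat connection $\nabla$ in \eqref{eq-derham} is unitary. If moreover $\rk S_0=2^n$, then $\W$ is a flat unitary line bundle and
\[
\dd=d^\nabla-H\wedge .
\]
In that case the rescaled Ramond energies of level $0$ converge, with multiplicities, to the spectrum of the $H$-twisted Hodge Laplacian on $\W$-valued forms.
\end{thm}

\begin{proof}
Let $b_i$ be a local orthonormal frame of $F_+$, and write $\psi^i_m=\psi_m(b_i)$. By Proposition \ref{prop-comm}(1), the maps $\psi^i_{-1}:S_0\to S_1$ are isometries with orthogonal images. For $v\in S_0$, the Virasoro relations and \eqref{eq-L} give
\[
|L_{-1}v|^2=\frac{\cc}{12}|v|^2,\qquad\psi^i_1L_{-1}v=\tfrac12\psi^i_0v .
\]
Since $|\psi_0^iv|^2=\frac12|v|^2$, Bessel's inequality gives $\frac{\cc}{12}\ge\frac18\rk F_+$. The bound for $F_-$ is the mirror image.

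Suppose that $n=\frac23\cc$. Then $\rk F_\pm=n$, and equality holds in Bessel's inequality:
\[
L_{-1}=\tfrac12\sum_i\psi^i_{-1}\psi^i_0\quad\text{on }S_0 .
\]
As $L_{-1}$ commutes with $\bar D$, we get
\[
\sum_i\Phi_{-1}(b_i)\psi^i_0=\sum_i\psi^i_{-1}\Phi(b_i)\quad\text{on }S_0 .
\]
Apply $\psi^j_1$ and use Proposition \ref{prop-comm}(3). The result is
\begin{equation}\label{eq-bilinear}
\Phi(b_j)=\sum_i\psi^j_1\Phi_{-1}(b_i)\psi^i_0\in\mathcal B,
\end{equation}
where $\mathcal B$ is the complex span of the products $c(e_-)c(e_+)$ with $e_\pm\in F_\pm$.

We compare this with \eqref{eq-derham}. Write $\nabla=\nabla^u+\theta$, where $\nabla^u$ is unitary and $\theta$ is a one-form with Hermitian values. In a local orthonormal frame $e_i$ of $TX$, put $P_i=\iota_i+e^i\wedge$ and $M_i=\iota_i-e^i\wedge$. These span $c(F_+)$ and $c(F_-)$. Let $\nabla^u$ also denote the product with the Levi-Civita connection. Then
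\[
\dd+\dd^*=-\sum_iM_i\nabla^u_i+\frac1{24}\sum_{i,j,k}H_{ijk}\big(3P_iP_jM_k+M_iM_jM_k\big)+B+B^*+\sum_iP_i\,\theta(e_i).
\]
Take the anticommutator with $c(v+gv)$, for a vector field $v$. The first two terms contribute sections of $\mathcal B$, the terms $B+B^*$ contribute nothing, and the last term contributes $2\theta(v)$. By \eqref{eq-bilinear}, and since $\dd+\dd^*=\sqrt2D_-$, the total lies in $\mathcal B$. But $\mathcal B\cap\End\W=0$. Hence $\theta=0$.

If $\rk S_0=2^n$, then $\W$ has rank one, so $B=0$. The last assertion follows from Theorem \ref{thm-main}(3).
\end{proof}

\begin{remark}
When $\W$ is the trivial flat line bundle, $\dd$, $\dd^*$ and $\Lambda$ are exactly the three operators that \cite[Section 4.2]{FQ} realizes as components of vertex operators, for the exact Courant algebroid and its exterior algebra module. So those components are the limits of the supercharges and the Hamiltonian of any such sequence of unitary theories.
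\end{remark}

\subsection{The elliptic genus}

Define bundles $\Theta_k$ on $X$ by
\[
\sum_{k\ge0}q^k\Theta_k=\bigotimes_{m\ge1}\operatorname{Sym}_{q^m}(TX^\C)\otimes{\textstyle\bigwedge_{q^m}}(TX^\C).
\]
A \emph{chiral parity} is a unitary involution $\eta$ of $W$ that anticommutes with all $\bar G_m$, and commutes with all $G_m$ and with the operators $f(t)$ of the light scalars. The associated \emph{elliptic genus} is $\sum_kZ_kq^k$, where $Z_k$ is the trace of $\eta$ on $W_{\cc/24+k,\,\cc/24}$.

Suppose that every theory in the sequence has a chiral parity. It preserves excess and level, so along a subsequence it converges. The limit commutes with functions, and so it is an involution $\eta$ of each bundle $S_k$.

\begin{thm}\label{thm-genus}
In the situation of Theorem \ref{thm-main}, suppose that $n=\frac23\cc$.
\begin{enumerate}
\item For every $k\ge0$ we have $S_k\cong S_0\otimes\Theta_k$.
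\item Suppose that the theories have chiral parities. For each $k$ and large $\nu$, the coefficient $Z_k$ is the index of $D_-$ twisted by $\Theta_k$, with respect to the grading $\eta$.
\item Suppose in addition that $n$ is even and $\rk S_0=2^n$. Then $X$ is orientable and, for one of its orientations,
\[
Z_k=\operatorname{sign}(X,\Theta_k)\qquad\text{for each $k$ and large $\nu$.}
\]
Thus the elliptic genus converges coefficientwise to Witten's signature of the loop space of $X$ \cite{W88}.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Since $F_+=\alpha_+(T^*X)$, Lemma \ref{lem-ward} gives $J_0(a)=0$ for all $a\in F_+$. Applying $G_{-l}$ to the relation $[\psi_m(a),\psi_l(b)]=\delta_{m+l,0}\la a,b\ra$ gives
\[
[J_{m-l}(a),\psi_l(b)]=-[J_0(b),\psi_m(a)]=0 .
\]
So the $J$'s commute with the $\psi$'s. By \eqref{eq-L},
\[
[G_p,J_m(a)]=[G_p^2,\psi_{m-p}(a)]=-m\,\psi_{m+p}(a).
\]
Applying $G_0$ to $[J_m(a),\psi_l(b)]=0$ now gives
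\[
[J_m(a),J_l(b)]=m\,\delta_{m+l,0}\la a,b\ra .
\]
We also have $J_m^*=J_{-m}$ and $[L_m,J_l]=-lJ_{m+l}$.

Fix a point of $X$, and let $U$ be the sum of the fibers of all $S_k$ there. It is a unitary module of positive energy for $n$ free bosons and $n$ free fermions. Hence it is the tensor product of the Fock space of the negative modes with the joint kernel $U^0$ of the positive modes.

We factor out the free fields, as in \cite{GS}. Let $L_m^{\mathrm{free}}$ be their Virasoro operators. These have central charge $\frac32n$, and $L_0^{\mathrm{free}}=\frac n{16}$ on $U^0$. They have the same commutators with $J$ and $\psi$ as the $L_m$. So $L_m-L_m^{\mathrm{free}}$ is a unitary representation of the Virasoro algebra on $U^0$ of central charge $\cc-\frac32n=0$. Since $\frac{\cc}{24}=\frac n{16}$, its zero mode is the level. A unitary representation of positive energy and central charge zero is trivial \cite{Gomes}. Therefore $U^0$ is the fiber of $S_0$. Applying negative modes to $S_0$ gives the isomorphism in (1).

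(2) The operator $\bar G_0$ pairs off the states of level $k$ and positive excess. So, as in the proof of Theorem \ref{thm-exact}, $Z_k$ is for large $\nu$ the $\eta$-index of $\bar D$ on $S_k$.

The involution $\eta$ commutes with $(G_{-1/2}f)(t)=[G_0,f(t)]$. Hence its limit commutes with all $\psi_m$ and $J_m$. The symbol $\bar\psi(\alpha_-\xi)$ of $\bar D$ anticommutes with $\psi_m$ by Proposition \ref{prop-comm}(1). It anticommutes with $G_m$ because $\bar D$ does and $G_m$ commutes with functions. So it commutes with $J_m$.

Under the isomorphism in (1), the grading of $S_k$ is therefore induced from $S_0$. The symbol of $\bar D$ is that of $D_-$ tensored with the identity of $\Theta_k$, up to a sign on each summand with a fixed number of fermionic modes. Such signs do not affect the index.

(3) The module $S_0$ is irreducible, and $\eta$ commutes with $c(F_+)$ and anticommutes with $c(F_-)$. For even $n$, the normalized Clifford volume element of $F_-$ in a local orientation has the same properties. It is the involution that defines the signature operator. By Schur's lemma it equals $\pm\eta$. So $\eta$ selects an orientation of $X$, and $D_-$ has the symbol of the signature operator with coefficients in $\W$. The flat line bundle $\W$ has Chern character $1$, so by the Atiyah--Singer theorem it does not affect the index.
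\end{proof}

\end{document}
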